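\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\OC}{\mathcal O_{\mathbb C_p}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Higher linkage for crystalline representations]{Higher linkage and tensor product constraints for reductions of crystalline representations}
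\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Q_p$ be finite unramified and let $T$ be a crystalline lattice of $G_K$ of any rank and any labelled Hodge-Tate weights. Bhatt, Gee and Kisin constrain the inertial weights of the reduction of $T$ by a linkage condition modulo $p$ at each embedding of $K$. We show that this is the first of a sequence of conditions, one modulo each $p^r$, which couple the embeddings. We also prove constraints of a second kind, given by Littlewood-Richardson coefficients. Finally, for $p>2$, at an embedding preceded by $r-1$ embeddings of scalar weight, we replace $p$ by $p^r$ in Liu's theorem on torsion in the integral Hodge filtration. No genericity or regularity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/\Q_p$ be unramified of degree $f$, with residue field $\kappa$. Fix a sufficiently large finite extension $L/\Q_p$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Put $\fS=\cO[\![u]\!]$ and $E=u-p$, and let $\varphi$ be the $\cO$-linear endomorphism of $\fS$ with $\varphi(u)=u^p$. Let $T$ be an $\cO$-lattice of rank $n$ in a crystalline representation of $G_K$ with nonnegative Hodge-Tate weights. Its (contravariant) Breuil-Kisin module \cite{Kis} splits according to the embeddings of $K$ as $\M=\bigoplus_{j\in\Z/f}\M_j$, with injective Frobenius maps
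\[
\M_j^*:=\varphi^*\M_{j-1}\hookrightarrow \M_j .
\]
Write $\lambda_j=(\lambda_{j,1}\ge\dots\ge\lambda_{j,n})$ for the Hodge-Tate weights at $j$, and $h_j=\lambda_{j,1}-\lambda_{j,n}$. A bar denotes reduction modulo $\varpi$.

For $y\in\Z_{(p)}$ set $\omega^y=\omega_d^{(p^d-1)y}$, where $d$ is sufficiently divisible and the $\omega_d$ are compatible fundamental characters extending the embedding $j=0$. This identifies $\Z_{(p)}/\Z$ with the group of mod $p$ characters of the inertia group $I_K$. An \emph{inertial datum} is a sequence $\mu=(\mu_j)_{j\in\Z}$ in $\Z^n$ such that, for some $w\in S_n$, we have $\mu_{j+f}=w\mu_j$ for all $j$. We attach to it
\[
y(\mu)=\sum_{m\ge1}p^{-m}\mu_m,\qquad
\tau(\mu)=\bigoplus_{a=1}^n\omega^{y(\mu)_a},\qquad
\mu_j^{(r)}=\sum_{m=0}^{r-1}p^m\mu_{j-m}.
\]
For $\nu\in\R^n$, let $\nu^+$ be its decreasing rearrangement and $P(\nu)$ the convex hull of $S_n\nu$. For dominant $\nu,\lambda\in\Z^n$, write $\nu\uparrow_N\lambda$ if one can pass from $\nu$ to $\lambda$ by a sequence of reflections in hyperplanes $x_a-x_b\in N\Z$, each step going up in the dominance order. This implies that $\nu\in P(\lambda)$ and that $\nu\equiv\lambda \bmod N$ as multisets. Let $V(\lambda)$ be the irreducible representation of $\GL_n$ in characteristic zero with highest weight $\lambda$.

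Our main result is the following.

\begin{theorem}\label{thm-main}
There is an inertial datum $\mu$ with $\overline T^{\mathrm{ss}}|_{I_K}\simeq\tau(\mu)$ such that the following hold for every $j\in\Z$ and every $r\ge1$.
\begin{enumerate}
\item There is $\nu\in\Z^n$ with $\nu^+\uparrow_{p^r}\lambda_j$ and
\[
\mu_j^{(r)}-\nu\in P\Big(\sum_{m=1}^{r-1}p^m\lambda_{j-m}\Big).
\]
\item Let $\{0,\dots,r-1\}=I\sqcup J$ with $\sum_{m\in I}p^mh_{j-m}\le(p-1)p^{r-1}$. Then there is $\nu\in\Z^n$ with
\[
V(\nu^+)\subset\bigotimes_{m\in I}V(p^m\lambda_{j-m})
\quad\text{and}\quad
\mu_j^{(r)}-\nu\in P\Big(\sum_{m\in J}p^m\lambda_{j-m}\Big).
\]
\end{enumerate}
\end{theorem}

For $r=1$, part (1) says that $\mu_j^+\uparrow_p\lambda_j$. This is the main theorem of Bhatt, Gee and Kisin \cite{BGK} for $\GL_n$ over $K$. The conditions with $r>1$ relate different embeddings, and they exclude further representations even when the weights are regular.

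\begin{example}
Let $p\ge7$, $f=n=2$, $\lambda_0=(4p+1,0)$ and $\lambda_1=(1,0)$. The case $r=1$ allows $\mu_0=(2p+1,2p)$, $\mu_1=(1,0)$ and $w=1$, that is, $\tau=\omega_2^{3p+1}\oplus\omega_2^{2p}$. But $\tau$ does not occur. Indeed, since $4p+1\le p^2$, part (1) for $(j,r)=(0,2)$ shows that the two entries of $\mu_0^{(2)}$ differ by an integer $d\in[3p+1,5p+1]$. The two entries of $y(\mu)$ then differ by $d/(p^2-1)$ or $d/(p^2+1)$, according to $w$. Neither is congruent to $\pm(p+1)/(p^2-1)$ modulo $\Z$.
\end{example}

When the preceding weights are scalar, the polytope in (1) is a point. We then get a complete classification, in which the range $h_j\le p$ of \cite{GLS,Bar1,BGK} is enlarged to a power of $p$.

\begin{corollary}\label{cor-class}
Suppose that for every $j$ there is $r\ge1$ with $h_{j-1}=\dots=h_{j-r+1}=0$ and $h_j\le p^r$. Then, as $T$ runs over the crystalline lattices with weights $(\lambda_j)$, the representations $\overline T^{\mathrm{ss}}|_{I_K}$ are exactly the $\tau(\mu)$ with $\mu_j\in S_n\lambda_j$ for all $j$.
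\end{corollary}

\begin{proof}
The case $r=1$ gives $\mu_i=\lambda_i$ whenever $h_i=0$. So Theorem \ref{thm-main}(1) gives $\mu_j^+\uparrow_{p^r}\lambda_j$. The two vectors have entries in a common interval of length $p^r$, the same residues modulo $p^r$ and the same sum. Hence they are equal. Conversely, for each cycle of $w$, of length $d$, take a crystalline character of the unramified extension of $K$ of degree $d$ whose weights are the corresponding entries of $\mu$. The sum of the inductions of these characters realizes $\tau(\mu)$.
\end{proof}

For instance, this applies to $K$-analytic representations (those with $\lambda_j=0$ for $j\ne0$) with weights in $[0,p^f]$.

Theorem \ref{thm-main} also relates reductions to Horn's problem on the spectrum of a sum of Hermitian matrices.

\begin{corollary}\label{cor-horn}
Write $\overline T^{\mathrm{ss}}|_{I_K}=\bigoplus_a\omega^{y_a}$. Assume one of the following:
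\begin{enumerate}
\item[(a)] $\sum_{m\ge1}p^{-m}h_m\le1-1/p$;
\item[(b)] for some $r\ge1$, any two consecutive entries of $p^{-r}\lambda_r$ differ by at least $\sum_{m\ge1,\,m\ne r}p^{-m}h_m$;
\item[(c)] $n=2$.
\end{enumerate}
Then there are Hermitian matrices $H_m$ with spectrum $\lambda_m$ such that the eigenvalues of $\sum_{m\ge1}p^{-m}H_m$ are $y_1,\dots,y_n$ modulo $\Z$.
\end{corollary}

The modulus $p^r$ appears integrally as well. Let $\Fil^i\M_j^*=\M_j^*\cap E^i\M_j$ be the Nygaard filtration. Let $\gr^iM_j$ be the graded pieces of its image in $M_j:=\M_j^*/E\M_j^*$.

\begin{theorem}\label{thm-torsion}
Suppose that $p>2$ and $h_{j-1}=\dots=h_{j-r+1}=0$. If $\gr^iM_j$ has nonzero torsion, then $i\le\lambda_{j,1}$ and $i=\lambda_{j,a}+mp^r$ for some $a$ and some integer $m>0$.
\end{theorem}

The case $r=1$ of Theorem \ref{thm-torsion} is, for finite $\kappa$, the theorem of Liu \cite{Liu} from which this paper started. Other proofs of that case are due to Gao and Liu \cite{GL} and to Pham. Liu's result was prompted by a congruence of Gee and Kisin, which became the linkage theorem of \cite{BGK}.

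The idea behind Theorem \ref{thm-main} is that $\varphi^r$ is a composite of $r$ modifications along disjoint divisors, so these may be performed in any order. We perform first the ones that can be controlled exactly, and bound the others by a polytope. For part (1), the control comes from the congruence of \cite{BGK} recalled in Proposition \ref{prop-BGK}. The authors of \cite{BGK} announce a sequel using $\mu_{p^r}$-equivariance, and part (1) may overlap with it. For part (2), we compare with a product of flag varieties, a method used by Bartlett \cite{Bar2} for a single Frobenius step over a ramified field. The passage from lattices to inertial weights is a version of the degeneration argument of \cite{CN,BGK}. For Theorem \ref{thm-torsion}, we extend Liu's integral Griffiths transversality to $q$-divided powers, and then use the conjugate filtration as in \cite{GL}.

We should say what is not proved. Outside Corollary \ref{cor-class}, our conditions are only shown to be necessary. In particular, we do not prove the existence of the lifts conjectured in \cite{BGK} for $p$-restricted weights. The gain over \cite{BGK} comes from embeddings whose weights have different sizes, and we claim none when all the $\lambda_j$ are equal, for example when $K=\Q_p$. We do not know whether Corollary \ref{cor-horn} holds without hypotheses.

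\section{Reordering the modifications in $\varphi^r$}

\subsection{Preliminary on Breuil-Kisin modules}\label{sub-prelim}

For lattices $\Lambda,\Lambda'$ in an $n$-dimensional space over a discretely valued field, let $\pos(\Lambda,\Lambda')\in\Z^n$ be the decreasing sequence of exponents of the elementary divisors of $\Lambda$ relative to $\Lambda'$. Thus $\pos(\M_j^*,\M_j)=\lambda_j$ at the prime $(E)$. Using Frobenius, we regard every $\varphi^{m*}\M_{j-m}$ as a submodule of $\M_j$.

The projection $\M\otimes_\fS L[\![u]\!]\to(\M/u\M)[\frac1p]$ has a unique $\varphi$-equivariant section. Let $D=\bigoplus D_j$ be its image, the space of \emph{horizontal sections}. We have $\varphi(D_{j-1})=D_j$. By \cite[\S1.2]{Kis}, horizontal sections converge on the open unit disc, and $D_j$ carries the Hodge filtration, of type $\lambda_j$, with
\begin{equation}\label{eq-local}
\M_j^*\otimes L[\![E]\!]=D_j[\![E]\!],\qquad
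\M_j\otimes L[\![E]\!]=\sum_aE^{-a}\Fil^aD_j[\![E]\!].
\end{equation}

\begin{lemma}\label{lem-denominator}
Choose a basis of $\M_i$. Let $Y(u)=1+\sum_{k\ge1}Y_ku^k$ be the matrix whose columns are the corresponding horizontal sections. Then $(pk)!\,Y_k$ has entries in $\cO$.
\end{lemma}

\begin{proof}
By \cite{BS}, $\M$ is the value on the Breuil-Kisin prism of a prismatic $F$-crystal. Let $S$ be the $p$-adic completion of $W(\kappa)[u^m/m!:m\ge1]$. The prism $(S,(p))$ receives a map from the Breuil-Kisin prism, given by Frobenius. Since $K$ is unramified, it also receives a map from $(W(\kappa),(p))$, split by $u\mapsto0$. So the projection $S\otimes_{W(\kappa)[\![u]\!]}\M^*\to\M^*/u\M^*$ has a $\varphi$-equivariant section. By uniqueness, its image consists of horizontal sections. These have matrix $Y(u^p)$ in the induced basis of $\M^*_{i+1}$, so the coefficient of $u^{pk}$ has denominator dividing $(pk)!$.
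\end{proof}

Put
\[
\Xi_j=\sum_au^{-a}\Fil^aD_j[\![u]\!],\qquad \fN_j=\M_j^*[\tfrac1u]\cap\Xi_j .
\]
The $\fS$-module $\fN_j$ is finite and reflexive, hence free. It is obtained from $\M_j^*$ by making the modification \eqref{eq-local} at $u=0$ instead of $u=p$.

For any $R[\![u]\!]$-module $\Lambda$ and $N=p^r$, the module $\varphi^{r*}\Lambda[\frac1u]$ is graded by $\Z/N$, with $u$ in degree $1$ and $1\otimes\Lambda$ in degree $0$. A homogeneous submodule is the same thing as a $\mu_N$-stable one. We need two results of Bhatt, Gee and Kisin.

\begin{proposition}[\cite{BGK}]\label{prop-BGK}\leavevmode
\begin{enumerate}
\item $\overline\fN_j=\overline\M_j$ inside $\overline\M{}^*_j[\frac1u]$.
\item Let $R$ be $\cO$ or $\F[\![c]\!]$. Let $\Lambda$ be a finite free $R[\![u]\!]$-module, and let $\Lambda'\subset\varphi^{r*}\Lambda[\frac1u]$ be a free homogeneous $R[\![u]\!]$-lattice. Let $\nu$ and $\lambda$ be the values of $\pos(\varphi^{r*}\Lambda,\Lambda')$ at $u=0$ over the residue field and the fraction field of $R$. Then $\nu\uparrow_{p^r}\lambda$.
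\end{enumerate}
\end{proposition}

Part (1) is \cite[Prop.~1.4]{BGK}, with $\fN$ given by the second construction described there. We apply it to the $\Z_p$-lattice $\mathrm{Ind}_{G_K}^{G_{\Q_p}}T$, whose Breuil-Kisin module is $\M$ viewed over $\Z_p[\![u]\!]$, and then take the $j$-component. Part (2) is the closure relation for orbits in the $\mu_N$-fixed locus of the affine Grassmannian. It is proved for every $N>1$ in \cite[\S2]{BGK}, using \cite{RW}.

\subsection{Construction of intermediate lattices}\label{sub-construct}

Fix $j$ and $r$, and set
\[
N=p^r,\qquad \fP=\varphi^{r*}\M_{j-r}\subset\M_j^*\subset\M_j .
\]
The polynomials $\varphi^m(E)=u^{p^m}-p$ are separable and pairwise coprime. So $\fP$ and $\M_j$ agree at every height one prime of $\fS$ except those dividing some $\varphi^m(E)$ with $0\le m<r$. At such a prime, the inclusion $\fP\subset\M_j$ is the pullback of $\M^*_{j-m}\subset\M_{j-m}$ under $\varphi^m$. Its relative position is therefore $\lambda_{j-m}$.

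\begin{lemma}\label{lem-dominance}
Let $\Lambda\subset\Lambda'$ be free $\fS$-modules of rank $n$, and let $J\subset\{0,\dots,r-1\}$. Suppose that $\pos(\Lambda,\Lambda')$ is $\lambda_{j-m}$ at the primes dividing $\varphi^m(E)$ for $m\in J$, and is $0$ at all other height one primes. Then
\[
\pos(\overline\Lambda,\overline{\Lambda}{}')\in P\Big(\sum_{m\in J}p^m\lambda_{j-m}\Big).
\]
\end{lemma}

\begin{proof}
Let $s_{m,k}$ be the sum of the $k$ smallest entries of $\lambda_{j-m}$. As $\fS$ is factorial, every $k\times k$ minor of the inclusion is divisible by $\prod_{m\in J}\varphi^m(E)^{s_{m,k}}$. The quotient is a unit when $k=n$. Now reduce modulo $\varpi$.
\end{proof}

\begin{proposition}\label{prop-linkage}
There is a homogeneous lattice $\overline\fN{}'\subset\overline\fP[\frac1u]$ such that
\[
\pos(\overline\fP,\overline\fN{}')\uparrow_N\lambda_j,\qquad
\pos(\overline\fN{}',\overline\M_j)\in P\Big(\sum_{m=1}^{r-1}p^m\lambda_{j-m}\Big).
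\]
\end{proposition}

\begin{proof}
Each $\varphi^m(E)$ is a unit in $L[\![u]\!]$, so $\fP\otimes L[\![u]\!]=D_j[\![u]\!]$. Set
\[
\fN'=\fP[\tfrac1u]\cap\Xi_j .
\]
This module is free, and $\pos(\fP,\fN')=\lambda_j$ at $(u)$. The space $D_j=\varphi^r(D_{j-r})$ lies in degree $0$ for the $\Z/N$-grading. Hence $\Xi_j$ and $\fN'$ are homogeneous, and Proposition \ref{prop-BGK}(2) gives the first assertion.

The modules $\fN'\subset\fN_j$ agree at $(u)$. At every other height one prime they coincide with $\fP\subset\M_j^*$. So Lemma \ref{lem-dominance} applies with $J=\{1,\dots,r-1\}$. Since $\overline\fN_j=\overline\M_j$ by Proposition \ref{prop-BGK}(1), this gives the second assertion.
\end{proof}

Next fix $I$ and $J$ as in Theorem \ref{thm-main}(2). For the rest of this subsection, assume that $\lambda_{i,n}=0$ for all $i$. Put
\[
F=\prod_{m\in I}\varphi^m(E)^{h_{j-m}},\qquad H=\deg F\le(p-1)p^{r-1},\qquad
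\M_I=\M_j\cap\fP[\tfrac1F].
\]
Then $\M_I$ is reflexive, hence free, and $F\fP\subset F\M_I\subset\fP$. Lemma \ref{lem-dominance} gives
\begin{equation}\label{eq-rest}
\pos(\overline\M_I,\overline\M_j)\in P\Big(\sum_{m\in J}p^m\lambda_{j-m}\Big).
\end{equation}

Let $\ell=\sum_{m\in I}\sum_ap^m\lambda_{j-m,a}$. Consider the Grassmannian of rank $\ell$ summands $W$ of the free module with basis $u^ke_a$, where $0\le k<H$ and $1\le a\le n$. The group $\GL_n$ acts on it through the $e_a$. For a dominant $\nu\in\Z^n$ with entries in $[0,H]$ and sum $\ell$, let $Q_\nu$ be the quotient of this module by the span of the $u^ke_a$ with $k<H-\nu_a$. Let $\theta_\nu(W)$ be the determinant of $W\to Q_\nu$.

Define a closed subscheme $Z$ of the Grassmannian over $\F$ by the equations
\[
\theta_\nu(gW)=0\quad\text{for all $g\in\GL_n$ and all $\nu$ with }
V(\nu)\not\subset\bigotimes_{m\in I}V(p^m\lambda_{j-m}).
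\]
View its points as subspaces of $(\F[u]/u^H)^n$. Then $Z$ is stable under $\GL_n$ and under the rescalings $u\mapsto cu$. Since $H\le N$, it is also stable under matrices in $\GL_n$ whose entries are power series in $u^N$.

\begin{proposition}\label{prop-tensor}
In a basis of $\overline\fP$ induced by a basis of $\overline\M_{j-r}$, the subspace $u^H\overline\M_I/u^H\overline\fP$ is a point of $Z$.
\end{proposition}

\begin{proof}
Lift the basis to $\M_{j-r}$, and let $Y$ be as in Lemma \ref{lem-denominator}. In the induced basis of $\fP$, the columns of $Y(u^N)$ form a basis of $D_j$.

We first show that the image of $Y(u^N)$ in $M_n(L[u]/F)$ is integral and congruent to $1$ modulo $\varpi$. Normalize the valuation by $v_p(p)=1$. Every root of $F$ has valuation at least $p^{1-r}$. The coefficient of $u^l$ in the remainder of $u^{Nk}$ modulo $F$ is an integral homogeneous polynomial of degree $Nk-l$ in these roots. For $l<H$ and $k\ge 1$, its valuation is at least
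\[
(Nk-H+1)p^{1-r}>p(k-1)+1\ge\frac{pk-1}{p-1}\ge v_p((pk)!).
\]
The claim follows from Lemma \ref{lem-denominator} and the convergence of $Y$.

Let $X$ be the variety of tuples $\mathcal F=(\mathcal F_m)_{m\in I}$, where $\mathcal F_m$ is a decreasing filtration of type $\lambda_{j-m}$ on $L^n$. Using the Chinese remainder theorem, define
\[
W(\mathcal F)=\bigoplus_{m\in I}\ \sum_{a=1}^{h_{j-m}}\varphi^m(E)^{h_{j-m}-a}\,\mathcal F_m^a[u]
\ \subset\ \bigoplus_{m\in I}\big(L[u]/\varphi^m(E)^{h_{j-m}}\big)^n .
\]
This is a $\GL_n$-equivariant morphism from $X$ to the Grassmannian of $(L[u]/F)^n$. Pulling back \eqref{eq-local} by $\varphi^m$ for $m\in I$, we get
\[
(F\M_I/F\fP)[\tfrac1p]=Y(u^N)\,W(\mathcal F)
\]
for some $\mathcal F\in X(L)$. The module $\fP/F\M_I$ is $\varpi$-torsion free, because it is the cokernel of a square matrix whose determinant is prime to $\varpi$. By the first step, $u^H\overline\M_I/u^H\overline\fP$ is therefore the specialization of $W(\mathcal F)$.

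As $X$ is stable under $\GL_n$, it remains to show that if $\theta_\nu$ does not vanish identically on $X$, then $V(\nu)$ occurs in the tensor product. Filtering by powers of $\varphi^m(E)$ gives an equivariant isomorphism
\[
\det W(\mathcal F)\simeq\bigotimes_{m\in I}\bigotimes_{a\ge1}(\det\mathcal F_m^a)^{\otimes p^m}.
\]
By the Borel-Weil theorem, the space of sections of the inverse of this line bundle is the dual of $\bigotimes_{m\in I}V(p^m\lambda_{j-m})$. Since $\nu$ is dominant, the lower triangular Borel subgroup $B^-$ acts on $Q_\nu$, and it acts on $\det Q_\nu$ by the character $\nu$. So $\theta_\nu$ defines a nonzero $B^-$-equivariant map from the tensor product to $\nu$. Such a map exists only if $V(\nu)$ is a constituent.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}

The statement is compatible with twisting by crystalline characters, so we may assume that $\lambda_{i,n}=0$ for all $i$. After enlarging $L$ and changing the lattice, we may assume that $\overline T$ is a sum of absolutely irreducible representations, each induced from an $\F$-valued character of an unramified extension. (Choose a basis in which $\overline T$ is block triangular, and rescale the blocks by small fractional powers of $\varpi$.)

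\subsubsection{The datum $\mu$}
Let $\cD_j=\overline\M_j[\frac1u]$. The \'etale $\varphi$-module of an irreducible summand of dimension $d$ has a basis $(\varepsilon_l)_{l\in\Z/fd}$, with $\varepsilon_l\in\cD_l$ and
\[
\varphi(\varepsilon_{l-1})\in\F^\times u^{b_l}\varepsilon_l .
\]
We call the elements $u^k\varepsilon_l$ \emph{monomials}, and set
\[
v(u^k\varepsilon_l)=k+\sum_{m\ge1}p^{-m}b_{l+m}\in\Z_{(p)}.
\]
Up to scalars, $\varphi$ takes monomials to monomials, and it multiplies $v$ by $p$. The inertial characters of the summand are the $\omega^{v(\varepsilon_l)}$ with $f\mid l$. They are distinct by irreducibility. As multiplication by $p$ is bijective on $\Z_{(p)}/\Z$, distinct monomials of $\cD_j$ in the same summand have distinct values of $v$.

Number the summands. Order the monomials of $\cD_j$ first by $v$ and then by the number of the summand. This is a total order, and $\varphi$ preserves it. For a lattice $\Lambda\subset\cD_j$, let $\ini(\Lambda)$ be the lattice generated by the smallest monomials occurring in the nonzero elements of $\Lambda$.

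Each $\ini(\overline\M_j)$ has a basis of monomials. We number these bases $(e_{j,a})_{1\le a\le n}$, for $j\in\Z$, so that
\[
\varphi(e_{j-1,a})\in\F^\times u^{\mu_{j,a}}e_{j,a}.
\]
This defines an inertial datum $\mu$. Since $y(\mu)_a=v(e_{0,a})$, we have $\overline T|_{I_K}\simeq\tau(\mu)$. Note that $\mu$ does not depend on a choice of $j$, $r$ or $I$.

\subsubsection{The degeneration}
Now fix $j$ and $r$. Choose a large integer $A$ that clears the denominators of $v$. Let $c\in\mathbb G_m$ act on a monomial $x\in\cD_j$ of the $s$-th summand by $c^{Av(x)+s}$. This action is semilinear for $u\mapsto c^Au$, so it takes lattices to lattices and preserves relative positions. The exponents are ordered in the same way as the monomials. Hence, for each lattice $\Lambda$, the family $c\cdot\Lambda$ extends to a lattice over $\F[\![c]\!][\![u]\!]$ with special fibre $\ini(\Lambda)$.

The subspace $\varphi^r(\cD_{j-r})\subset\cD_j$ is topologically spanned by monomials, so the action preserves it. Thus the action preserves the $\Z/N$-grading, and the family $c\cdot\overline\fP$ is the pullback under $\varphi^r$ of a family of lattices in $\cD_{j-r}$. As $\varphi^r$ preserves the order, its special fibre is
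\begin{equation}\label{eq-initial}
\ini(\overline\fP)=\varphi^{r*}\ini(\overline\M_{j-r})=\bigoplus_a\F[\![u]\!]\,u^{\mu^{(r)}_{j,a}}e_{j,a}.
\end{equation}

\subsubsection{Part (1)}
Take $\overline\fN{}'$ from Proposition \ref{prop-linkage}. Write $\ini(\overline\fN{}')=\bigoplus_a\F[\![u]\!]u^{\eta_a}e_{j,a}$, and put $\nu=\mu_j^{(r)}-\eta$. Relative position can only go down in the dominance order under specialization. Hence $\eta\in P(\sum_{m=1}^{r-1}p^m\lambda_{j-m})$. By \eqref{eq-initial} and Proposition \ref{prop-BGK}(2) over $\F[\![c]\!]$,
\[
\nu^+=\pos\big(\ini(\overline\fP),\ini(\overline\fN{}')\big)\ \uparrow_N\ \pos(\overline\fP,\overline\fN{}')\ \uparrow_N\ \lambda_j .
\]

\subsubsection{Part (2)}
Write $\ini(\overline\M_I)=\bigoplus_a\F[\![u]\!]u^{\eta_a}e_{j,a}$, and put $\nu=\mu_j^{(r)}-\eta$. By \eqref{eq-rest} and specialization, $\eta\in P(\sum_{m\in J}p^m\lambda_{j-m})$.

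Choose a basis of the family $c\cdot\overline\fP$ over $\F[\![c]\!][\![u]\!]$ that is pulled back under $\varphi^r$ and lifts the basis in \eqref{eq-initial}. Consider the subspaces
\[
W_c=u^H(c\cdot\overline\M_I)/u^H(c\cdot\overline\fP)
\]
in this basis. The generic member differs from the point of Proposition \ref{prop-tensor} by a rescaling of $u$ and a matrix of power series in $u^N$. So it lies in $Z$, and then so does $W_0$. But $W_0$ is spanned by the $u^ke_a$ with $H-\nu_a\le k<H$. Hence $\theta_{\nu^+}(gW_0)\ne0$ for a suitable permutation matrix $g$. By the definition of $Z$, the representation $V(\nu^+)$ occurs in $\bigotimes_{m\in I}V(p^m\lambda_{j-m})$. \qed

\subsection{The proof of Corollary \ref{cor-horn}}

We use two standard facts, for which see \cite{Ful}. First, the decreasing spectra of sums of finitely many Hermitian matrices with given spectra form a convex set. Second, if the given spectra $\xi_m$ are integral, this set contains every $\nu$ with $V(\nu)\subset\bigotimes_mV(\xi_m)$.

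Take $\mu$ from Theorem \ref{thm-main}, and let $y=y(\mu)$. For every $r\ge1$ we have
\begin{equation}\label{eq-y}
y=p^{-r}\mu_r^{(r)}+\sum_{m>r}p^{-m}\mu_m,\qquad\text{with }\mu_m\in P(\lambda_m).
\end{equation}

In case (a), Theorem \ref{thm-main}(2) applies with $j=r$ and $J=\emptyset$, for every $r$. So $p^{-r}\mu_r^{(r)}$ is the spectrum of some sum $\sum_{m\le r}p^{-m}H_m$. Let $r\to\infty$ and use compactness.

In case (b), put $\xi=\sum_{m\ne r}p^{-m}\lambda_m$. By \eqref{eq-y} and Theorem \ref{thm-main}(1), a permutation of $y$ is congruent modulo $\Z^n$ to a point of $p^{-r}\lambda_r+P(\xi)$. The vertices of this polytope are decreasing by hypothesis, and they are realized by diagonal matrices. By convexity, every point of the polytope is the spectrum of a sum of two Hermitian matrices with spectra $p^{-r}\lambda_r$ and $\xi$. The second of these is a sum of commuting matrices with spectra $p^{-m}\lambda_m$, $m\neq r$.

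In case (c), we may assume that (b) fails. Then each length $p^{-m}h_m$ is less than the sum of the others. Traceless Hermitian $2\times2$ matrices form a Euclidean space of dimension three, and vectors with these lengths can sum to zero. By continuity, their sum can have any length in $[0,\sum_mp^{-m}h_m]$. So every point of $P(\sum_mp^{-m}\lambda_m)$ is realized, and $y$ is such a point. \qed

\section{Divided powers and the integral Hodge filtration}

In this section $p>2$, $N=p^r$ and $h_{j-1}=\dots=h_{j-r+1}=0$. There is no torsion if $h_j=0$, so we assume $h_j>0$. Twisting by a character of weight $0$ at $j$, we may assume that $\lambda_{j-1}=\dots=\lambda_{j-r+1}=0$. Then $\M_j^*=\varphi^{r*}\M_{j-r}$. We view all modules over $W(\kappa)[\![u]\!]$, and take tensor products with period rings over this ring.

\subsection{The range of $\Delta_k(\Fil^i\M_j^*)$}

Embed $W(\kappa)[\![u]\!]$ in $\Ainf$ by $u\mapsto[p^\flat]$. Let $q=[\zeta^\flat]$ for a compatible system $\zeta^\flat$ of primitive $p$-power roots of unity. Choose $\gamma\in G_K$ with $\gamma(u)=qu$ and $\gamma(q)=q$. The group $G_K$ acts on $\Ainf\otimes\M$, commuting with $\varphi$ and preserving the $j$-components. Because $T$ is crystalline,
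\[
(\gamma-1)^m\M\subset u\,\varphi^{-1}(q-1)^m\,\Ainf\otimes\M\qquad(m\ge1);
\]
see \cite[\S2.2]{BLL}. Applying $\varphi^r$, we find that for $\varepsilon\in\varphi^r(\M_{j-r})$ and $m\ge1$,
\begin{equation}\label{eq-gamma}
(\gamma-1)^m\varepsilon\in u^N(q^{N/p}-1)^m\,\Ainf\otimes\M_j^*.
\end{equation}
Moreover, $\gamma$ fixes the horizontal sections in $B_{\mathrm{dR}}^+\otimes\M_j^*$, by the Taylor formula for the Galois action recalled in \cite[\S2.2]{Liu}. Define
\[
\Delta_k=\frac{(\gamma-1)(\gamma-q)\cdots(\gamma-q^{k-1})}{u^k(q-1)(q^2-1)\cdots(q^k-1)},
\]
where the numerator is applied first.

\begin{lemma}\label{lem-integral}
For $1\le k<N$ we have $\Delta_k(\M_j^*)\subset\Ainf\otimes\M_j^*$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\varphi^r(\M_{j-r})$ and $b\ge0$. The numerator of $\Delta_k$ takes $u^b\varepsilon$ to
\[
u^b\sum_{B\subset\{0,\dots,k-1\}}q^{b|B|}\prod_{l\notin B}(q^b-q^l)\cdot(\gamma-1)^{|B|}\varepsilon .
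\]
In $\Z_p[\![q-1]\!]$, the product $(q-1)\cdots(q^k-1)$ is a unit times
\[
\prod_{m=0}^{r-1}\Phi_{p^m}(q)^{\lfloor k/p^m\rfloor},
\]
where the $\Phi_{p^m}$ are cyclotomic polynomials. By \eqref{eq-gamma}, each $l\in B$ contributes one factor $\Phi_{p^m}(q)$ for every $m<r$. Each $l\notin B$ contributes such a factor whenever $l\equiv b\bmod p^m$. At least $\lfloor k/p^m\rfloor$ of the integers $0,\dots,k-1$ satisfy this congruence. So the scalar in $\Z_p[\![q-1]\!]$ extracted from each term is divisible by $(q-1)\cdots(q^k-1)$.

If $B\ne\emptyset$, the term has in addition the factor $u^{b+N}$. If $B=\emptyset$, it has the factor $u^b$ and vanishes unless $b\ge k$. Hence $\Delta_k(u^b\varepsilon)$ is integral, and it is divisible by $u^{b-k}$ when $b\ge k$. Summing over $b$ gives the result for all elements of $\M_j^*$.
\end{proof}

Put $C_i=\Fil^i\M_j^*/\Fil^{i+1}\M_j^*$. Division by $E^i$ embeds $C_i$ in $\M_j/E\M_j$, and in this way $C_{i-1}\subset C_i$. This is the conjugate filtration. Since $\Fil^i\M_j^*\cap E\M_j^*=E\Fil^{i-1}\M_j^*$, we have
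\begin{equation}\label{eq-graded}
C_i/C_{i-1}\simeq\gr^iM_j .
\end{equation}
By \eqref{eq-local}, we also have $C_i[\frac1p]=\bigoplus_{a\le i}\gr^aD_j$, where $d\in\Fil^aD_j$ corresponds to the class of $E^{i-a}d$.

\begin{proposition}\label{prop-Griffiths}
There are constants $c(b,k)\in\OC$, for $b\ge0$ and $1\le k<N$, with $c(b,k)\equiv\binom bk\bmod p$ and the following property. The operator $\Pi_k$ that acts on $\gr^aD_j$ by $c(i-a,k)$ maps $\OC\otimes_{W(\kappa)}C_i$ into $\OC\otimes_{W(\kappa)}C_{i-k}$.
\end{proposition}

\begin{proof}
On polynomials in $u$, the operator $\Delta_k$ is $q^{k(k-1)/2}$ times the divided difference at the nodes $u,qu,\dots,q^ku$. One checks this on the powers of $u$. Let $\mathsf h_d$ denote the complete symmetric polynomial of degree $d$, which is zero for $d<0$. Then
\[
\Delta_k(E^b)=q^{k(k-1)/2}\,\mathsf h_{b-k}(u-p,\ qu-p,\ \dots,\ q^ku-p).
\]
Write $q^lu-p=E\big(1+u(q^l-1)/E\big)$. The element $(q^l-1)/E$ lies in $\Ainf$, so the image $z_l$ of $u(q^l-1)/E$ in $\Ainf/E=\OC$ is divisible by $p$. Therefore $\Delta_k(E^b)$ vanishes for $b<k$. For $b\geq k$, it is $E^{b-k}$ times an element whose image in $\OC$ is
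\[
c(b,k):=\mathsf h_{b-k}(1+z_0,\dots,1+z_k)\equiv\binom bk\bmod p .
\]

Now let $x\in\Fil^i\M_j^*$. By \eqref{eq-local}, it is an $E$-adically convergent sum of terms $E^bd$ with $d\in\Fil^aD_j$, $b\ge0$ and $a+b\ge i$. Since $\gamma$ fixes $d$, we have $\Delta_k(E^bd)=\Delta_k(E^b)d$. So $\Delta_k(x)$ lies in $E^{i-k}B_{\mathrm{dR}}^+\otimes\M_j$. It also lies in $\Ainf\otimes\M_j^*$, by Lemma \ref{lem-integral}.

We have $\Ainf\cap E^mB^+_{\mathrm{dR}}=E^m\Ainf$ for $m\ge0$, and $\Ainf$ is flat over $W(\kappa)[\![u]\!]$. It follows that
\[
\Delta_k(x)\in\Ainf\otimes\Fil^{i-k}\M_j^* .
\]
By the formula for $\Delta_k(E^b)$, the class of $\Delta_k(x)$ in $\OC\otimes C_{i-k}$ is the image under $\Pi_k$ of the class of $x$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-torsion}}

If $i>\lambda_{j,1}$, then $C_{i-1}=C_i=\M_j/E\M_j$, and so $\gr^iM_j=0$.

Suppose next that $N\nmid i-a$ for every entry $a<i$ of $\lambda_j$. For such an $a$, take $k=p^{v_p(i-a)}$. Then $k<N$, and $\binom{i-a}{k}$ is prime to $p$ by Lucas's theorem. So $c(i-a,k)$ is a unit. The residue field of $\OC$ is infinite, so some $\OC$-linear combination $\Pi$ of $\Pi_1,\dots,\Pi_{N-1}$ acts by a unit on $\gr^aD_j$ for all these $a$ at once.

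Let $C'=C_i\cap C_{i-1}[\frac1p]$. By Proposition \ref{prop-Griffiths},
\[
\Pi(\OC\otimes C')\subset\OC\otimes C_{i-1}\subset\OC\otimes C' .
\]
The determinant of $\Pi$ on $\OC\otimes C'$ is a unit, so both inclusions are equalities. Thus $C'=C_{i-1}$. By \eqref{eq-graded}, $\gr^iM_j$ is torsion free. \qed

\end{document}
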